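# Computing Shortest Paths in Curved Weighted Regions and on Curved Surfaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Finding shortest paths in a two-dimensional domain is a basic task of computational geometry. For polygonal obstacles, polygonal weighted regions, and polyhedral surfaces, $L$ bits of the shortest path length can be found in time polynomial in $L$ and the input size. To our knowledge, only the first of these results has been extended to curved input. For weighted regions with curved boundaries and for curved surfaces, previous algorithms take time exponential in $L$. In this paper, we give quasi-polynomial algorithms for both problems. Let $\tau$ be the number of input bits.

1. In a planar subdivision with curved edges, integer weights, and obstacles, we compute the weighted distance to $L$ bits in $2^{O(\log^3(\tau+\Delta+L))}$ time. Here $\Delta$ bounds the weights and a scale-invariant measure of the curvature and thinness of the faces.

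2. On a surface with a polynomial metric tensor, such as the graph of a polynomial, we compute the geodesic distance to $L$ bits in $(\tau+\Delta+L)^{O(\log^2\Delta)}$ time. Here $\Delta$ bounds the degree and the distortion of the metric.

Both results rest on a structural bound: the value function of a chain of $m$ semialgebraic Monge costs can be approximated to exponential precision by quasi-polynomially many polynomial pieces. We also show that such a function may require $m^{\Omega(\log m)}$ pieces.

## 1 Introduction

Two-dimensional shortest path problems come in three classical forms: among obstacles, through weighted regions, and on surfaces. Chen and Wang [9] gave an efficient algorithm for curved obstacles and asked whether other problems on curved objects could be handled as well. The other two forms pose a new difficulty, because curved interfaces and curved surfaces focus geodesics. The best path through a *fixed* sequence of cells is then the solution of a nonconvex problem in many variables. We show how to solve these problems globally and to high precision.

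### 1.1 The Geometric Setting and Our Results

All running times count bit operations. The input has $\tau$ bits and includes two points $s$ and $t$. We want their distance with additive error at most $2^{-L}$. Each problem comes with an integer parameter $\Delta\ge2$.

**Curved weighted regions.** The input is a subdivision of the unit square with $n$ edges, which meet only at their endpoints. Each edge is a segment or a convex arc whose tangent turns by at most $\pi/2$. It has a regular parametrization over $[0,1]$ by rational functions of bounded degree with rational coefficients. Thus the faces are splinegons [12], possibly with holes.

Each face has a weight in $\{1,\dots,\Delta\}\cup\{\infty\}$, and the outer face has weight $\infty$. An edge has the smaller weight of its two faces. The length of a path is the integral of the weight along it. The points $s$ and $t$ are vertices, possibly isolated, at finite distance. Let $\rho(x)$ be the Euclidean distance from $x$ to the nearest vertex. We require the following of every interior point $x$ of an edge.

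$(*)$ The curvature at $x$ is at most $\Delta/\rho(x)$, and no other edge passes within $\rho(x)/\Delta$ of $x$.

This condition limits sharp angles and long thin faces. It allows corners, and features of exponentially different sizes. We solve this problem in $2^{O(\log^3(\tau+\Delta+L))}$ time (Theorem 3).

**Curved surfaces.** The input is a Riemannian metric $g$ on $[-2,2]^2$. Its entries are rational polynomials of degree at most $\Delta$, and its eigenvalues lie in $[1/\Delta,\Delta]$. The points $s$ and $t$ are rational, and some shortest path between them lies in $[-1,1]^2$. A terrain $z=P(x,y)$ is the case $g=I+\nabla P\,\nabla P^{\mathsf T}$, and the eikonal equation with polynomial slowness $W$ is the case $g=W^2I$. We solve this problem in $(\tau+\Delta+L)^{O(\log^2\Delta)}$ time (Theorem 4).

Both results follow from one algorithm, which applies to any surface that can be cut along shortest paths into cells with simple distance formulas (Theorem 1). In particular, for polynomially bounded $\Delta$, neither problem is NP-hard unless NP has quasi-polynomial algorithms.

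### 1.2 Previous Work

Shortest paths among $h$ polygonal obstacles with $n$ vertices can be found in $O(n\log n)$ time [15], or in $O(n+h\log h)$ time after triangulation [22]. For splinegons, Chen and Wang [9] obtained $O(n+h\log^{1+\epsilon}h+k)$ time with $k=O(h^2)$. Hershberger, Suri, and Yıldız [16] obtained a $(1+\varepsilon)$-approximation in $O(n\log n+n\log\frac1\varepsilon)$ time. These algorithms assume unit-cost primitives and exploit the fact that a shortest path consists of common tangents and boundary arcs. For obstacles alone, they are much faster than ours.

For polygonal weighted regions, Mitchell and Papadimitriou [19] gave an algorithm that is polynomial in $n$ and $\log(1/\varepsilon)$. Exact solutions by radicals do not exist in general [11], so this is the natural kind of guarantee. Steiner point methods [1] depend more mildly on $n$, but polynomially on $1/\varepsilon$. Bose, De Carufel, Esteban, and Maheshwari [5] remark that the case of curved boundaries is poorly understood. For disjoint weighted disks, their running time is polynomial in $1/\varepsilon$ and in geometric parameters. Replacing the curves by polygons also costs a power of $1/\varepsilon$.

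Polyhedral surfaces admit exact polynomial algorithms [10, 18]. For curved surfaces, grid and mesh methods [17, 21] need a mesh of size polynomial in $1/\varepsilon$. Shooting and Newton methods refine a given geodesic quickly, but do not identify the shortest one. In three dimensions, computing polynomially many bits of the distance is NP-hard even among polyhedral obstacles [7]; those instances use exponentially small features.

We borrow several ideas. Viewing minimizers as ordered orbits of a planar map comes from Aubry–Mather theory [2]. Controlling an iterated map by repeated reparametrization is Yomdin's method [23], and we use its polynomial form due to Binyamini and Novikov [4]. Lemma 7 is a version of the "one angle, one split" argument of Chen and Han [10]. Piecewise polynomials have been propagated across cells for continuous dynamic time warping [6, 13]. Quasi-polynomial upper and lower bounds of a similar recursive form are known for parametric shortest paths in graphs [8, 14].

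## 2 An Overview of Our Algorithm

The first step, in Section 4, cuts the domain into polynomially many cells. The cuts, called *doors*, are (nearly) shortest paths, so each need be crossed only once. Distances within a cell have short approximate formulas.

The second step, in Section 5, propagates the distance from $s$ across the doors, one cell per round. After each round, the function on each door is replaced by a piecewise polynomial with nearly as few pieces as possible. The tools for this are in Section 3.

The main task is to bound the number of pieces. An operation-by-operation analysis multiplies this number in every round and gives an exponential bound. Section 6 proves a quasi-polynomial bound as follows. After a small perturbation, optimal sequences of crossing points become orbits of invertible maps of a position–momentum plane. We describe these maps on blocks of $1,2,4,\dots$ consecutive steps by patches of low degree.

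Joining two blocks with $K$ patches each could produce $K^2$ patches. Over a suitably narrow range of positions, however, only about $K$ pairs are needed. Optimal sequences do not cross, so they fall into few groups in which all the relevant positions are confined to such ranges at once. There are only logarithmically many block lengths, which gives the bound.

Section 7 shows that this bound cannot be made polynomial. Section 8 derives the two geometric results.

## 3 Piecewise Polynomial Approximation

Logarithms are binary and $\|\cdot\|$ is the maximum norm. A *formula* is a first-order formula over the reals with a bounded number of variables, with polynomials written densely. The *complexity* of a semialgebraic set is the sum of the degrees of the polynomials in a quantifier-free description. The complexity of a function is that of its graph. We use three known facts.

**(F1)** A formula whose degrees sum to $\beta$ defines a set of complexity $\beta^{O(1)}$. For rational coefficients, quantifier elimination and decision take polynomial time [3].

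**(F2)** Given polynomials in $(x,p)$ whose degrees sum to $\beta$, the $x$-axis can be cut into $\beta^{O(1)}$ points and open intervals with the following property. The vertical strip over each of them splits into $O(\beta)$ regions, on each of which all the polynomials have constant sign. This is cylindrical decomposition [3].

**(F3)** Let $Z\subseteq[0,1]^5$ be semialgebraic, of complexity $\beta$ and dimension $k$, and let $r\ge1$. Then $Z$ is the union of the images of $\beta^{O(1)}r^k$ maps $\phi:(0,1)^k\to Z$ with $\|D^\alpha\phi\|\le\alpha!$ for all $|\alpha|\le r$ [4, Theorem 1].

The first lemma lowers the degree of a set to a value that depends only on the precision.

**Lemma 1.** *Let $Z\subseteq[-A,A]^5$ have complexity $\beta$, let $0<\theta<1\le A$, and let $r=\lceil\log(2A/\theta)\rceil$. There are $(\beta r)^{O(1)}$ images of cubes under polynomial maps of degree less than $r$ whose union is within Hausdorff distance $\theta$ of $Z$.*

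**Proof:** Rescale $Z$ into the unit cube and apply (F3). Cut each parameter cube into cubes of side $1/5$. On each, replace $\phi$ by its Taylor polynomial of degree $r-1$ at the center. The remainder has at most $5^r$ terms, each at most $10^{-r}$. After scaling back, the error is at most $2A\,2^{-r}\le\theta$. ∎

In the next two lemmas, $0<\varepsilon<1\le\lambda$, and $f:[0,1]\to[-\lambda,\lambda]$ is $\lambda$-Lipschitz.

**Lemma 2.** *Suppose $f$ is within $\varepsilon$ of a semialgebraic function $\phi$ of complexity $\beta$. Let $r=\lceil\log(2\lambda/\varepsilon)\rceil$. Then $f$ is within $2\varepsilon$ of a piecewise polynomial of degree less than $r$ with $(\beta r)^{O(1)}$ pieces.*

**Proof:** Cut $[0,1]$ into $\beta^{O(1)}$ intervals, inside each of which $\phi$ is an analytic branch of an irreducible curve $P(x,y)=0$ with $P_y\ne0$. Implicit differentiation gives $\phi^{(i)}=P_i(x,\phi)/P_y^{2i-1}$ with $\deg P_i=O(i\beta)$. By Bézout's theorem, each of $\phi^{(r)}$ and $\phi^{(r+1)}$ vanishes identically or has $O(r\beta^2)$ zeros. After cutting at these zeros, $\phi^{(r)}$ has constant sign and is monotone on each interval $J$.

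Let $x\in J$ be farther than $w$ from both ends. Take the $r$-th finite difference with step $w/r$ on the side of $x$ where $|\phi^{(r)}|$ is larger. Since $|\phi|\le2\lambda$, this gives $|\phi^{(r)}(x)|\le2\lambda(2r/w)^r$. On an interval of radius $w/12$ consisting of such points, the Taylor remainder is therefore at most $2\lambda(2e/12)^r\le\varepsilon$.

With geometrically decreasing $w$, we cover $J$ by $O(r)$ such intervals and two end intervals of length at most $\varepsilon/\lambda$. On the end intervals, $f$ is within $\varepsilon$ of a constant. ∎

**Lemma 3.** *Suppose $f$ is within $\varepsilon$ of an unknown piecewise polynomial of degree at most $r$ with $Q$ pieces. Suppose we are given a formula of length $S$ for a function $G$ within $\varepsilon$ of $f$. Put $b=r+\log(2\lambda/\varepsilon)$. In $(S+Q+b)^{O(1)}$ time we can find a piecewise polynomial within $15\varepsilon$ of $f$. It has degree at most $r$, $O(Qb)$ pieces, and coefficients of $b^{O(1)}$ bits.*

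**Proof:** We process dyadic intervals $I$, starting with $[0,1]$. Evaluate $G$ to within $\varepsilon$ at $2r^2+1$ equally spaced points of $I$. By linear programming, look for a polynomial $P$ of degree at most $r$ within $3\varepsilon$ of these values. Accept $P$ if $|P-G|\le14\varepsilon$ on all of $I$, which we decide by (F1). If no polynomial is accepted, bisect $I$.

Suppose some polynomial $P^*$ of degree at most $r$ is within $\varepsilon$ of $f$ on $I$. Then the linear program is feasible, and $|P-P^*|\le6\varepsilon$ at the sample points. Markov's inequality $\max_I|q'|\le(2r^2/|I|)\max_I|q|$, applied to $q=P-P^*$, gives $|P-P^*|\le12\varepsilon$ on $I$. Hence $P$ is accepted.

So $I$ is bisected only if it contains one of the unknown breakpoints and is longer than $\varepsilon/\lambda$. There are $O(Qb)$ such intervals. The values are rounded to $O(b)$ bits, so a basic solution of the linear program has $b^{O(1)}$ bits. ∎

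## 4 The Tiling of a Curved Domain

### 4.1 Defining a Tiled Surface

A *tiled surface* is an oriented surface, possibly with boundary, obtained by gluing finitely many *cells* along $N\ge2$ *doors*. Each cell $C$ is a closed disk with its own length metric $d_C$. Each door is an arc, parametrized by $[0,1]$, on the boundaries of two different cells. The doors have disjoint interiors. The points $s$ and $t$ are endpoints of doors.

A *walk* consists of cells $C_0,\dots,C_k$ and points $z_0\in C_0,z_1,\dots,z_k,z_{k+1}\in C_k$. For $1\le i\le k$, the point $z_i$ lies on a door between $C_{i-1}$ and $C_i$, which the walk *crosses*. Its length is $\sum_i d_{C_i}(z_i,z_{i+1})$. The distance $d(a,b)$ is the infimum of the lengths of walks from $a$ to $b$. A walk can move around a point at no cost, so we may fix the first and last cells.

We impose two conditions, with parameters $\eta\ge0$ and $\sigma\ge1$.

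**(T1)** If $a$ and $b$ lie on one door of $C$, then $d_C(a,b)\le d(a,b)+\eta$.

**(T2)** For any doors $u,v$ of $C$, possibly equal, the function $d_C(u(x),v(y))$ is bounded by $2^\sigma$ and is $2^\sigma$-Lipschitz in each variable. Given $b$, a formula for a function within $2^{-b}$ of it can be computed in $(\sigma+b)^{O(1)}$ time.

### 4.2 Tiling Curved Weighted Regions

**Lemma 4.** *Given curved weighted regions and $L$, we can construct in $(\tau+\Delta+L)^{O(1)}$ time a tiled surface with $N,\sigma=(\tau+\Delta+L)^{O(1)}$ and $N\eta\le2^{-L}$. Its distance $d(s,t)$ is within $2^{-L}$ of the weighted distance.*

**Proof:** Put $c=1/(1000\Delta^2)$. Let $\delta$ be less than one hundredth of the distance from any vertex to any other vertex or nonincident edge. By root separation bounds [3], $\log(1/\delta)=\tau^{O(1)}$ suffices. We decrease $\delta$ further at the end.

An edge turns by at most $\pi/2$. Hence the distance from any of its points increases as we move away along it, and every subarc is at most $\sqrt2$ times as long as its chord. For an interior point $x$ of an edge, let $B(x)$ be the disk of radius $\rho(x)/(8\Delta)$ around $x$. By $(*)$, the edges meet $B(x)$ in a single arc, which has curvature at most $2\Delta/\rho(x)$ and cuts $B(x)$ in two.

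*The cells.* Choose rational points $x_0,x_1,\dots$ along each edge. The first and last are at distance between $\delta/2$ and $\delta$ from the two ends. The arc from $x_i$ to $x_{i+1}$ has Euclidean length between $c\rho(x_i)$ and $2c\rho(x_i)$. The part of an edge within distance $R$ of a vertex has length $O(R)$, so each edge receives $O(nc^{-1}\log(1/\delta))$ points.

Draw a normal segment centered at each $x_i$, with rational endpoints and half-length between $c\rho(x_i)$ and $2c\rho(x_i)$. Consecutive normals are almost parallel and span a convex quadrilateral inside $B(x_i)$, called a *band cell*. The edge divides it into two *halves*. By $(*)$, band cells have disjoint interiors.

Place a square of side about $20\delta$ around each vertex, perturbed so that its boundary meets the band cells transversally. Every point $y$ outside the squares and the interior of the union of the band cells is at distance at least $c\rho(y)/4$ from all edges.

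Triangulate the complement of the band cells in $[-1,2]^2$, respecting the squares and using $s$ and $t$ as vertices. A triangle outside the squares has a single weight. Give weight $1$ to every triangle inside a square. Finally, delete the triangles and halves of weight $\infty$. The remaining triangles, band cells, and halves of band cells are the cells, each with its weighted length metric.

*The change in distance.* A path can be replaced, with arbitrarily small loss, by finitely many segments and edge arcs. So $d$ is the weighted distance for the modified weights, and the modification does not increase distances.

Conversely, every free point of a square is joined to its vertex by a path of original length $O(\Delta\delta)$. One follows a circle around the vertex to an edge and then follows that edge, or goes straight if the vertex is isolated. For each square in turn, we reroute a path in this way between its first and last visits. Thus the distance has changed by $O(n\Delta\delta)$.

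*The doors.* A normal segment between consecutive band cells, or its remaining half, is one door. Cut every other common boundary segment of two cells into doors. Each of these either lies within $100\delta$ of a vertex, or has Euclidean length at most $c\rho(y)/(50\Delta)$ for all its points $y$. Counting as for the $x_i$ gives $N=(n\Delta\log(1/\delta))^{O(1)}$.

Doors within $100\delta$ of a vertex satisfy (T1) with $\eta=O(\Delta\delta)$. All other doors are shortest paths, as we now check.

For a door that is not a normal, the weight is constant on a disk of radius $c\rho(y)/4$ around one of its points $y$. Leaving this disk costs more than the whole door.

For the normal at $x_i$, leaving $B(x_i)$ costs at least $\rho(x_i)/(10\Delta)$, again more than the whole door. For a point of $B(x_i)$, multiply its signed distance to the edge by the weight of its side. This function changes along any path by at most the weighted length of the path, with equality along the normal. This proves (T1).

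*The formulas.* In a convex cell of constant weight, $d_C$ is a multiple of the Euclidean distance. A half of a band cell is either convex or has the arc as its only reflex boundary. So a Euclidean shortest path in a half consists of a segment, a subarc, and a segment, any of which may be empty.

Consider a band cell whose halves have finite weights $\alpha<\alpha'$. Its arc turns by at most $4c\Delta$, so each subarc is at most $1+1/\Delta\le\alpha'/\alpha$ times as long as its chord. An excursion from the arc into the heavier half can therefore be replaced by a subarc. Hence some shortest path stays in the closed lighter half between its first and last points on the arc. It consists of at most three paths of the form above.

Thus $d_C$ is a minimum over a bounded number of real parameters, under first-order constraints. The only nonalgebraic term is arc length. The speed of an edge's parametrization has bounded complexity, and its size and Lipschitz constant are at most $2^{\tau^{O(1)}}$. Lemmas 2 and 3 approximate it by a piecewise polynomial in polynomial time, and we integrate this approximation. This proves (T2).

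All errors are at most $\delta\,(n\Delta\log(1/\delta))^{O(1)}$, so $\log(1/\delta)=(\tau+\Delta+L)^{O(1)}$ suffices. ∎

### 4.3 Tiling a Curved Surface

**Lemma 5.** *Given a curved surface, in $(\tau+\Delta+L)^{O(1)}$ time we can either compute the distance to within $2^{-L}$, or construct a tiled surface with the same distance, $N=\Delta^{O(1)}$, $\sigma=O(\tau+\Delta)$, and $\eta=0$.*

**Proof:** By Bernstein's inequality, the entries of $g$ and their derivatives of bounded order are at most $\Delta^{O(1)}$ at complex points within $\Delta^{-2}$ of $[-2,2]^2$. On the real square, $\det g\ge\Delta^{-2}$. So the Christoffel symbols $\Gamma$ and their first derivatives are holomorphic and bounded by $\Delta^{O(1)}$ within distance $\Delta^{-O(1)}$ of the square. Let $w=\Delta^{-K}$ for a sufficiently large constant $K$.

Let $a,b$ be complex points within $100w$ of a point of $[-1.8,1.8]^2$. Consider curves $\gamma$ from $a$ to $b$ with Euclidean speed at most $1000\Delta w$. Map such a curve to the solution $\tilde\gamma$ of
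$$\tilde\gamma''=-\Gamma(\gamma)(\gamma',\gamma'),\qquad \tilde\gamma(0)=a,\quad\tilde\gamma(1)=b.$$
This is a contraction in the $C^1$ norm, with ratio $\Delta^{O(1)}w\le1/2$. That holds both for curves on $[0,1]$ and for holomorphic curves on the disk $|x|\le10$. The fixed point $\gamma_{ab}(x)$ is holomorphic in $a,b,x$, and its velocity differs from $b-a$ by at most $\Delta^{O(1)}w^2\ll w$.

For real $a,b$, a shortest path is a geodesic of Euclidean speed at most $\Delta|a-b|$, so it equals $\gamma_{ab}$. The squared distance is thus $g_a(\gamma_{ab}'(0),\gamma_{ab}'(0))$, a holomorphic function of $a$ and $b$.

Each application of the contraction consists of arithmetic and integration on power series in a bounded number of variables. Working on slightly smaller polydisks, we may truncate and round these series with exponentially small error. So $\gamma_{ab}$ and the squared distance can be computed to any precision in polynomial time. This settles the case $|s-t|<w$.

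Otherwise, take a rotated square grid with spacing in $[w/2,w]$ that has $s$ and $t$ as vertices. Keep the squares that meet $[-1.5,1.5]^2$, split each by a diagonal, and replace each edge $ab$ by $\gamma_{ab}$. By the velocity estimate, the result is an embedded triangulation covering $[-1,1]^2$. Its triangles are the cells and its interior edges are the doors.

Each side of a cell extends to a geodesic that cuts a neighborhood of the cell in two. By uniqueness, a short geodesic cannot cross it twice. Hence the cells are geodesically convex, and $d_C$ is the Riemannian distance. This gives (T1) with $\eta=0$.

For doors $u,v$ of a cell, the squared distance between $u(x)$ and $v(y)$ is holomorphic and bounded by $1$ for $|x|,|y|<10$. To obtain $b$ bits, compute its Taylor polynomial $P$ of degree $O(b)$, with error at most $2^{-2b}$ on $[0,1]^2$. Then $\sqrt{\max(P,0)}$ gives (T2). ∎

## 5 Computing a Shortest Path on a Tiled Surface

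### 5.1 The Recurrence

**Lemma 6.** *Every walk can be changed into one with the same endpoints and end cells that crosses each door at most once and is longer by at most $N\eta$.*

**Proof:** Suppose a door is crossed first at $a$, coming from a cell $C$, and last at $b$. Replace the part from $a$ to $b$ by a shortest path in $C$. By (T1), this adds at most $\eta$. The door is now crossed once, or not at all if the walk continues in $C$. No crossing is created, so each door is treated at most once. ∎

A *gate* is a door with a direction of crossing. We parametrize it from left to right, as seen in that direction. Write $u\to v$ if $u$ and $v$ are on different doors and $u$ enters the cell $C$ that $v$ leaves. In that case, put $h_{uv}(x,y)=d_C(u(x),v(y))$.

If $a,a',b',b$ lie in this cyclic order on $\partial C$, every path from $a$ to $b'$ meets every path from $a'$ to $b$. Exchanging their tails gives
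$$d_C(a,b)+d_C(a',b')\le d_C(a,b')+d_C(a',b).\tag{1}$$
In particular, $h=h_{uv}$ is *Monge*: $h(x,y)+h(x',y')\le h(x,y')+h(x',y)$ whenever $x\le x'$ and $y\le y'$. We use two standard properties of such inequalities [20]. Least minimizers depend monotonically on the parameter, and minimizing a submodular function over some of its variables preserves submodularity.

Fix cells $C_s$ and $C_t$ that have doors ending at $s$ and $t$. Let $F_{1,v}(y)=d_{C_s}(s,v(y))$ if $v$ leaves $C_s$, and let $F_{1,v}=\infty$ otherwise. Define
$$F_{j+1,v}(y)=\min_{u\to v}\ \min_{x\in[0,1]}\big(F_{j,u}(x)+h_{uv}(x,y)\big).\tag{2}$$
Let $\tilde d$ be the minimum of $F_{j,u}(x)+d_{C_t}(u(x),t)$ over $j\le N$, gates $u$ entering $C_t$, and $x\in[0,1]$. If $C_s=C_t$, include $d_{C_s}(s,t)$ in the minimum. By Lemma 6,
$$d(s,t)\le\tilde d\le d(s,t)+N\eta.\tag{3}$$

### 5.2 Reducing to Chains

A *chain* of length $m$ and size $\sigma$ is a sequence of Monge functions $h_1,\dots,h_m$ on $[0,1]^2$. Each is bounded by $2^\sigma$ and is $2^\sigma$-Lipschitz in each variable. For every $b$, each is within $2^{-b}$ of a semialgebraic function of complexity $(\sigma+b)^{O(1)}$. The *value function* of the chain is
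$$f(\xi)=\min\Big\{\sum_{k=1}^mh_k(x_{k-1},x_k):\ x_0,\dots,x_{m-1}\in[0,1],\ x_m=\xi\Big\}.$$

Each sequence $v_1\to\dots\to v_j$ with $v_1$ leaving $C_s$ defines a chain, whose first function is $h_1(x,y)=F_{1,v_1}(y)$. The function $F_{j,v}$ is the lower envelope of the value functions of the sequences ending in $v$. Few of them are needed.

**Lemma 7.** *For $j\le N$, each finite $F_{j,v}$ is the lower envelope of $O(N^3)$ of these value functions.*

**Proof:** Consider one step of (2), through a cell $C$. Order the pairs $(u,x)$ with $u\to v$ along $\partial C$, from the left end of $v$ around to its right end. Call the first minimizing pair the *predecessor* of $(v,y)$. Inequality (1) has two consequences.

(a) For fixed $v$, the predecessor is monotone in $y$. So at most $N$ thresholds cut $v$ into intervals on which the predecessor's gate is constant.

(b) Fix $u$, and order the pairs $(v,y)$ with $u\to v$ from left to right along $\partial C$. The least $x$ minimizing the expression in (2) is monotone in $(v,y)$. This $x$ gives the predecessor whenever the predecessor lies on $u$.

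Follow predecessors backward from all points of the final gate. At step $i$, group these traces by their sequence of gates from step $i$ to step $j$. Each group occupies a set of points on one gate. We claim that two groups on the same gate are *separated*: every point of one is at or to the left of every point of the other.

Indeed, two groups on $u$ at step $i-1$ come from different groups at step $i$. Those lie on different gates leaving the same cell, or lie on one gate and are separated by induction. In both cases (b) proves the claim.

A group splits only at a threshold from (a) that it straddles. Two separated groups cannot straddle the same threshold. Hence each step adds at most $2N^2$ groups. At step $1$ we have $O(N^3)$ gate sequences, and at every point one of them attains $F_{j,v}$. ∎

### 5.3 The Algorithm and Its Time Complexity

The analysis depends on the following **key lemma**, which is proved in Section 6.

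**Lemma 8.** *The value function of a chain of length $m\ge2$ and size $\sigma$ is within $2^{-L}$ of a piecewise polynomial of degree $O(\sigma+L+\log m)$ with $(m+\sigma+L)^{O(\log^2m)}$ pieces.*

**Theorem 1.** *On a tiled surface, $d(s,t)$ can be computed to within $2^{-L}+N\eta$ in $(N+\sigma+L)^{O(\log^2N)}$ time.*

**Proof:** Let $\varepsilon_j=2^{-L}16^{\,j-N-1}$. By Lemmas 7 and 8, every finite $F_{j,v}$ is within $\varepsilon_1$ of a piecewise polynomial of degree $r=O(N+\sigma+L)$ with $Q=(N+\sigma+L)^{O(\log^2N)}$ pieces. Here we use that a lower envelope of piecewise polynomials has polynomially many pieces. Also, $F_{j,v}$ is bounded by $N2^\sigma$ and is $2^\sigma$-Lipschitz.

Obtain formulas for all local distances with error $\varepsilon_1$, and eliminate their quantifiers. In round $j$, we compute piecewise polynomials $\hat F_{j,v}$ within $15\varepsilon_j$ of $F_{j,v}$. Round $1$ is an application of Lemma 3.

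For round $j+1$, substitute the $\hat F_{j,u}$ and the local formulas into (2), using infima. The result is a formula for a function within $16\varepsilon_j=\varepsilon_{j+1}$ of $F_{j+1,v}$. Lemma 3 then yields $\hat F_{j+1,v}$.

The output size in Lemma 3 does not depend on the length of the input formula. Hence every round takes $(N+\sigma+L+Q)^{O(1)}$ time. After $N$ rounds, we evaluate $\tilde d$ to within $2^{-L}$ by (F1), and apply (3). ∎

Tracing near-minimizers of (2) backward also gives the crossing points of a walk with error $O(2^{-L})+N\eta$.

## 6 The Proof of Lemma 8

Prepending zero functions does not change $f$, so we assume that $m$ is a power of two. Put
$$D=m+\sigma+L,\qquad\lambda=2^\sigma,\qquad\mu=\frac{2^{-L}}{6m},\qquad M=\frac{\lambda^2}{\mu}.$$
Section 6.1 regularizes the chain. Section 6.2 shows that one regularized step is nearly a bi-Lipschitz map. Section 6.3 composes the steps, and Section 6.4 recovers $f$.

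### 6.1 Regularizing the Chain

For all real $x,y$, define
$$g_k(x,y)=\min_{x^*,y^*\in[0,1]}\big(h_k(x^*,y^*)+M(x-x^*)^2+M(y-y^*)^2\big)+\mu(x-y)^2 .$$
Since $Mw^2-\lambda|w|\ge-\mu/4$, we have $|g_k-h_k|\le\mu$ on $[0,1]^2$. The first term of $g_k$ is Monge, being a partial minimum of a submodular function. So for $w\ge0$ and $y\le y'$,
$$\big(g_k(x+w,y)-g_k(x,y)\big)-\big(g_k(x+w,y')-g_k(x,y')\big)\ge2\mu w(y'-y).\tag{4}$$

For $\xi\in[0,1]$, consider the function
$$E_\xi(x_0,\dots,x_m)=\sum_{k=1}^mg_k(x_{k-1},x_k)+M(x_m-\xi)^2$$
on $\mathbb R^{m+1}$. Moving every coordinate to the nearest point of $[0,1]$ increases no term. Hence there is a global minimizer in the unit cube, and $\min E_\xi\le f(\xi)+m\mu$.

Let $(x_0(\xi),\dots,x_m(\xi))$ be the least minimizer in the cube. The function $E$ is jointly submodular in $\xi$ and the $x_k$. Therefore **each $x_k(\xi)$ is nondecreasing in $\xi$.**

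**Lemma 9.** *For every $\xi$ there are numbers $p_0(\xi),\dots,p_m(\xi)\in[-4M,4M]$ with the following property. For each $k$, the tuple $(x,p,y,q,a)=(x_{k-1},p_{k-1},x_k,p_k,g_k(x_{k-1},x_k))$ satisfies*
$$\big|g_k(X,Y)-a+p(X-x)-q(Y-y)\big|\le3M\big((X-x)^2+(Y-y)^2\big)\tag{5}$$
*for all real $X,Y$.*

**Proof:** Fix $x^*,y^*$ attaining the minimum in $g_k(x_{k-1},x_k)$. This gives a quadratic $\bar g_k\ge g_k$ that agrees with $g_k$ at that point. If we replace every $g_k$ in $E_\xi$ by $\bar g_k$, our sequence remains a global minimizer. So the gradient of the new function vanishes there.

Put $p_0=0$ and $p_k=\partial_y\bar g_k(x_{k-1},x_k)$. Then $|p_k|\le2M+2\mu\le4M$. The vanishing gradient gives $\partial_x\bar g_k(x_{k-1},x_k)=-p_{k-1}$ and $2M(x_m-\xi)=-p_m$. The upper bound on $g_k$ in (5) now follows from $g_k\le\bar g_k$.

For the lower bound, change $x_{k-1}$ to $X$ and $x_k$ to $Y$. The term preceding $g_k$ in $E_\xi$, if there is one, grows by at most $p(X-x)+2M(X-x)^2$. The following term grows by at most $-q(Y-y)+2M(Y-y)^2$. The total cannot decrease, which gives the bound. ∎

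### 6.2 A Single Step

A *block* is a set $B=\{i+1,\dots,i'\}$ of consecutive steps. The *record* of $\xi$ on $B$ is
$$z_B(\xi)=\Big(x_i,\ p_i,\ x_{i'},\ p_{i'},\ \sum_{k\in B}g_k(x_{k-1},x_k)\Big).$$
All records lie in the box $\Omega=([0,1]\times[-4M,4M])^2\times[-2m\lambda,2m\lambda]$. For $z=(x,p,y,q,a)$, write $z^-=(x,p)$ and $z^+=(y,q)$. A set is *$(\Lambda,\theta)$-rigid* if any two of its points satisfy
$$\|z-z'\|\le\Lambda\min\big(\|z^--z'^-\|,\ \|z^+-z'^+\|\big)+\theta .$$
In other words, either end of a point nearly determines the whole point.

Let $0<\theta<1$ be a precision to be fixed later. Define $\hat g_k$ like $g_k$, but with an infimum, and with $h_k$ replaced by a semialgebraic function within $\theta^2$ of it. Then $|\hat g_k-g_k|\le\theta^2$ everywhere.

Let $R_k$ be the set of points of $\Omega$ that satisfy (5) for all $X,Y$, with $\hat g_k$ in place of $g_k$ and with $\theta^2$ added on the right. By (F1), its complexity is $(\sigma+\log(1/\theta))^{O(1)}$.

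**Lemma 10.** *The set $R_k$ contains all records on $\{k\}$, and its points satisfy $a\ge h_k(x,y)-\mu-2\theta^2$. It is $(\Lambda,\Lambda\theta)$-rigid for some $\Lambda=O(M^2/\mu)$ independent of $\theta$.*

**Proof:** The records lie in $R_k$ by Lemma 9. Every point of $R_k$ satisfies (5) for $g_k$ itself, with $2\theta^2$ added on the right. Taking $(X,Y)=(x,y)$ gives the bound on $a$.

Let $z,z'\in R_k$, named so that $y\le y'$, and put $w=|x-x'|+\theta$. Apply (5) for $z$ to the first difference in (4), and (5) for $z'$ to the second. These differences are $-pw+O(Mw^2)$ and $-p'w+O(Mw^2)$. Therefore
$$2\mu|y-y'|\le|p-p'|+O\big(M(|x-x'|+\theta)\big).$$

Next put $w=|x-x'|+|y-y'|+\theta\le3$. At the three points $(x,y)$, $(x+w,y)$, and $(x,y+w)$, the affine functions given by $z$ and $z'$ are both within $O(Mw^2)$ of $g_k$. Hence $|p-p'|$, $|q-q'|$, and $|a-a'|$ are all $O(Mw)$.

Together these estimates give $\|z-z'\|=O\big((M^2/\mu)(\|z^--z'^-\|+\theta)\big)$. Exchanging the roles of $x$ and $y$ gives the same bound in terms of $z^+$. ∎

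### 6.3 Doubling the Blocks

Take $\Lambda\ge\max(27,\lambda)$, and set
$$\theta=\mu\Lambda^{-2m^2},\qquad\Lambda_0=\Lambda,\quad\theta_0=\Lambda\theta,\qquad\Lambda_{j+1}=\Lambda_j^3,\quad\theta_{j+1}=\Lambda_j^3\theta_j .$$
For $j\le\log m$, we have $\theta_j=\theta\Lambda^{1+3+\dots+3^j}\le\mu$. Moreover, $\log(1/\theta)=D^{O(1)}$.

A *patch* is either a set $R_k$, or the intersection of $\Omega$ with a closed $\|\cdot\|$-neighborhood of one of the polynomial images supplied by Lemma 1. We always use that lemma with $A=4mM$ and precision $\theta$, so its degree bound never changes. By (F1), all patches have complexity at most one fixed number $\beta=D^{O(1)}$.

The blocks of *level $j$* are the $m/2^j$ consecutive disjoint blocks of length $2^j$. For $B=\{i+1,\dots,i'\}$, let $H_B(x,y)$ be the minimum of $\sum_{k\in B}h_k(x_{k-1},x_k)$ over sequences in $[0,1]$ with $x_i=x$ and $x_{i'}=y$. It is $\lambda$-Lipschitz in each variable.

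**Lemma 11.** *For each $j\le\log m$, the range $[0,1]$ of $\xi$ can be partitioned into $D^{O(j^2)}$ intervals, possibly single points, with the following property. For each interval $T$ and each block $B$ of level $j$, there are at most $K_j=D^{O(j)}$ patches whose union $U$ satisfies:*

1. *$z_B(\xi)\in U$ for all $\xi\in T$;*
2. *$U$ is $(\Lambda_j,\theta_j)$-rigid;*
3. *every point of $U$ has $a\ge H_B(x,y)-2^j\mu-\theta_j$.*

**Proof:** For $j=0$, use one interval and the sets $R_k$. Assume the statement for $j$, and fix one of its intervals $T$. Consider a block $B$ of level $j+1$. Let $B'$ and $B''$ be its two halves, which meet at the variable $x_c$. Let $U'$ and $U''$ be their unions of patches.

*Refining the interval.* Project the patches of $B'$ by $z\mapsto z^+$ and those of $B''$ by $z\mapsto z^-$. This gives at most $2K_j$ sets in the $(x_c,p_c)$-plane, each of complexity $\beta^{O(1)}$. Apply (F2) to all their polynomials. The plane is cut into $(K_j\beta)^{O(1)}$ vertical strips, each containing only $K_j\beta^{O(1)}$ regions.

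Cut $T$ according to the strip that contains $x_c(\xi)$. Since $x_c(\xi)$ is monotone, each strip corresponds to an interval of $\xi$. Do this for all blocks of level $j+1$. The cuts for different blocks add up, so $T$ is divided into at most $m(K_j\beta)^{O(1)}$ intervals.

Fix one new interval $T'$ and one block $B$. All the points $(x_c(\xi),p_c(\xi))$ with $\xi\in T'$ lie in a single strip.

*Choosing pairs of patches.* Consider each region of that strip that lies in the projection of a patch $P'$ of $B'$ and in the projection of a patch $P''$ of $B''$. Choose **one** such pair for the region, and form
$$P'\circ P''=\{(z_1^-,\,z_2^+,\,a_1+a_2):\ z_1\in P',\ z_2\in P'',\ z_1^+=z_2^-\}.$$
Here $a_i$ is the last coordinate of $z_i$. Let $W$ be the union of these $K_j\beta^{O(1)}$ sets. Each has complexity $\beta^{O(1)}$.

We check that one pair per region suffices. For $\xi\in T'$, property 1 shows that a pair $P',P''$ was chosen for the region containing $(x_c(\xi),p_c(\xi))$. So there are $z_1\in P'$ and $z_2\in P''$ with $z_1^+=z_2^-=(x_c(\xi),p_c(\xi))$. By rigidity of $U'$ and $U''$, they are within $\theta_j$ of $z_{B'}(\xi)$ and $z_{B''}(\xi)$, respectively. Hence $z_B(\xi)$ is within $2\theta_j$ of $W$.

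Next, take two points of $W$ whose left ends are at distance $w$. Their components in $U'$ differ by at most $\Lambda_jw+\theta_j$. Their components in $U''$ therefore differ by at most $\Lambda_j(\Lambda_jw+\theta_j)+\theta_j$. The same argument works from the right ends, so $W$ is $(2\Lambda_j^2,3\Lambda_j\theta_j)$-rigid.

Finally, adding property 3 for the two halves gives $a\ge H_B(x,y)-2^{j+1}\mu-2\theta_j$ on $W$.

*Lowering the degree.* Apply Lemma 1 to each chosen set $P'\circ P''$. Take the closed $3\theta_j$-neighborhoods of the resulting polynomial images and intersect them with $\Omega$. These are the new patches. There are $K_jD^{O(1)}$ of them, each again of complexity at most $\beta$.

Since $\theta\le\theta_j$, their union $U$ contains the records for $T'$ and lies within $4\theta_j$ of $W$. It follows that $U$ is rigid with factor $2\Lambda_j^2\le\Lambda_{j+1}$ and additive error
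$$3\Lambda_j\theta_j+8\theta_j(2\Lambda_j^2+1)\le27\Lambda_j^2\theta_j\le\theta_{j+1}.$$
Property 3 holds because $2\theta_j+4\theta_j(1+2\lambda)\le\theta_{j+1}$.

*Counting.* We have $K_{j+1}\le K_jD^{O(1)}$, so $K_j=D^{O(j)}$. Passing to level $j+1$ multiplies the number of intervals by $m(K_j\beta)^{O(1)}=D^{O(j+1)}$. The product of these factors gives the stated bound. ∎

### 6.4 Recovering the Value Function

Apply Lemma 11 with $j=\log m$. Let $U^*$ be the union of the patches of the single top-level block $B$, over all intervals. It consists of $D^{O(\log^2m)}$ patches. Define
$$\phi(\xi)=\inf\{a+M(y-\xi)^2:\ (x,p,y,q,a)\in U^*\}.$$
Since $U^*$ contains the record of $\xi$, we have $\phi(\xi)\le\min E_\xi\le f(\xi)+m\mu$.

For the other direction, note that $H_B(x,y)\ge f(y)$ and that $f$ is $\lambda$-Lipschitz. By property 3, every point of $U^*$ satisfies
$$a+M(y-\xi)^2\ge f(\xi)-\lambda|y-\xi|+M(y-\xi)^2-(m+1)\mu\ge f(\xi)-3m\mu .$$

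Thus $\phi$ is within $2^{-L-1}$ of $f$. By (F1), it has complexity $D^{O(\log^2m)}$. Lemma 2, with $m\lambda$ in place of $\lambda$, completes the proof of Lemma 8. ∎

## 7 A Lower Bound on the Number of Pieces

The bound in Lemma 8 cannot be made polynomial. The reason is that four copies of a chain producing an oscillation suffice to multiply its frequency by a large factor.

**Theorem 2.** *Let $\nu=4^\ell$ with $\ell\ge1$. There are a chain of length at most $2\nu$ and size $\nu$, and an $L=O(\nu^{3/2})$, with the following property. Every piecewise polynomial of degree $r$ within $2^{-L}$ of its value function has $\Omega(\nu^\ell/(r+1))$ pieces.*

**Proof:** We first work on the whole real line. A step $h$ sends a function $f$ to $y\mapsto\inf_x(f(x)+h(x,y))$. This operation does not increase distances in the supremum norm, so errors in successive steps add up.

Let $\zeta=2^{-K\nu}$ for a large constant $K$. The constants in $2^{O(\nu)}$ below do not depend on $K$. Put
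$$\delta_j=\zeta^{2^{\ell-j}},\qquad\omega_j=\nu^j,\qquad A_0=1,\qquad A_j=A_{j-1}\delta_j\omega_j,$$
and let $U_{j,\varphi}(x)=(A_j/\omega_j)\cos(\omega_jx+\varphi)$. For every $j\le\ell$ and every phase $\varphi$, we construct a chain $G_{j,\varphi}$. It sends each $10A_j$-Lipschitz function $f$ to $f+U_{j,\varphi}$ plus a constant, with error at most $e_j$, where
$$e_0=0,\qquad e_j=4e_{j-1}+A_{j-1}\delta_j^2\,2^{O(\nu)}.$$
For $j=0$, use the single step $10|x-y|+\cos(y+\varphi)$.

For $j\ge1$, write $A=A_{j-1}$ and $\delta=\delta_j$. Let $\psi$ be a polynomial that is convex on $[-2,2]$, with $|\psi|,|\psi'|\le\Psi=2^{O(\nu)}$ there. Define the step
$$S_\psi(x,y)=A\max_{|p|\le2}\big(p(y-x)-\delta\psi(p)\big).$$
It is convex in $y-x$, and hence Monge.

Apply it to $f+U$, where $U=U_{j-1,\varphi'}$ and $f$ has Lipschitz constant $A\delta2^{O(\nu)}\le A$. The step has slope $\pm2A$ once $|y-x|\ge\delta\Psi$, so only $|y-x|\le\delta\Psi$ matters. In that range,
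$$(f+U)(x)=(f+U)(y)-(y-x)U'(y)\pm A\delta^22^{O(\nu)}.$$
The minimum of $S_\psi(x,y)-(y-x)U'(y)$ is $-A\delta\psi(U'(y)/A)$, attained at $y-x=\delta\psi'(U'(y)/A)$. So the step adds $-A\delta\psi(U'/A)$, with error $A\delta^22^{O(\nu)}$.

Let $T_\nu$ be the Chebyshev polynomial. Choose $c=2^{O(\nu)}$ so that $\psi_1(p)=cp^2-T_\nu(p)$ is convex on $[-2,2]$, and let $\psi_2(p)=cp^2$. With $\varphi'=\varphi/\nu$, define $G_{j,\varphi}$ as the concatenation
$$G_{j-1,\varphi'},\quad S_{\psi_1},\quad G_{j-1,\varphi'+\pi},\quad G_{j-1,\varphi'+\pi/2},\quad S_{\psi_2},\quad G_{j-1,\varphi'+3\pi/2}.$$
Ignoring the errors, every intermediate function is $2A$-Lipschitz, so the induction hypothesis applies. The four cosines cancel in pairs.

Put $\vartheta=\omega_{j-1}x+\varphi'$. Since $4$ divides $\nu$, we have $T_\nu(-\sin\vartheta)=\cos\nu\vartheta$. The two new steps therefore add
$$-A\delta\,(c\sin^2\vartheta-\cos\nu\vartheta+c\cos^2\vartheta)=U_{j,\varphi}(x)-A\delta c,$$
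as required.

The chain $G_{\ell,0}$ has $(5\nu-2)/3$ steps. Each is semialgebraic of complexity $\nu^{O(1)}$, apart from cosines that Taylor polynomials approximate. For every $j\ge1$, the final amplitude satisfies
$$A_\ell/\omega_\ell\ge A_{j-1}\delta_j\delta_{j+1}\cdots\delta_\ell=A_{j-1}\delta_j^2/\zeta .$$
So the amplitude is at least $2^{-O(K\nu^{3/2})}$, and for large $K$ it exceeds $4e_\ell$.

Now start with $f=0$ and restrict all variables to $[0,1]$. The restriction can only raise the value function. Our upper bounds use moves of size at most $\zeta2^{O(\nu)}$, so they remain valid for $\xi\in[1/4,3/4]$. Any approximation with error below half the amplitude must therefore change sides of a fixed constant $\Omega(\nu^\ell)$ times. A polynomial piece does so at most $r$ times. ∎

## 8 Putting Things Together

Apply Lemma 4 with precision $L+2$, and then Theorem 1 with the same precision. The total error is at most $3\cdot2^{-L-2}$, and $N$ and $\sigma$ are polynomial in $\tau+\Delta+L$. This gives our first main result.

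**Theorem 3.** *In curved weighted regions with parameter $\Delta$, the distance from $s$ to $t$ can be computed to within $2^{-L}$ in $2^{O(\log^3(\tau+\Delta+L))}$ time.*

In Lemma 5, the number of doors is $\Delta^{O(1)}$, independently of $L$. Theorem 1 then gives the second.

**Theorem 4.** *On a curved surface with parameter $\Delta$, the geodesic distance from $s$ to $t$ can be computed to within $2^{-L}$ in $(\tau+\Delta+L)^{O(\log^2\Delta)}$ time.*

## 9 Conclusions

We have shown that distances in curved weighted regions and on polynomial surfaces can be computed to exponential precision in quasi-polynomial time. The argument needs no convexity of the local costs. It uses only their semialgebraic approximability and the fact that optimal paths need not cross.

We have not obtained polynomial time. Theorem 2 rules out a polynomial bound for general Monge chains, but it is not a lower bound for either geometric problem. Our running times also depend on $\Delta$ itself, whereas the polygonal algorithm of [19] depends on the weights and coordinates only through their bit lengths. Whether $\Delta$ can be replaced by $\log\Delta$ remains open, as does the extension to surfaces made of several polynomial patches.
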